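# The tangential map and the classification of 3D-consistent differential maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify 3D-consistent scalar maps $v_{ij}=f(t,v,v_i,v_j,\dots,v_i^{(m)},v_j^{(m)})$ of arbitrary order $m\ge1$. Up to point transformations, such a system is either linear, or it has first order and belongs to one of four explicit families. One of these families contains Adler's tangential map.

## 1. Introduction

Let $v,v_1,v_2$ be functions of $t$, and put
$$
v_{12}=\frac{v_1v_2}{v}+\frac{\dot v_1v_2-v_1\dot v_2}{v_2-v_1}.\tag{1}
$$
This is the analytic form of the tangential map, which builds a planar curve from three given ones by intersecting tangent lines. The main theorem of Adler's paper [1] states that this map is 3D-consistent.

Here we determine which maps of the same shape have this property. The map may contain derivatives of $v_1,v_2$ of any order, and it may depend on $t$ and on the lattice site. No rationality or symmetry is assumed. Consistency turns out to force a nonlinear map to have first order, and to be one of the semidiscrete equations of the KP family.

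## 2. 3D-consistency

Let $v=v(n,t)$, $n\in\mathbb Z^3$. Subscripts of $v$ denote unit shifts, $D=d/dt$, and $[u]_s=(u,\dot u,\dots,u^{(s)})$. We omit $s$ when it is irrelevant. Fix $m\ge1$, and assign to each elementary square an equation
$$
v_{ij}=f^{ij}(n,t,v,[v_i]_m,[v_j]_m),\qquad
\frac{\partial f^{ij}}{\partial v}\,\frac{\partial f^{ij}}{\partial v_i^{(m)}}\,\frac{\partial f^{ij}}{\partial v_j^{(m)}}\ne0.\tag{2}
$$
The system is *3D-consistent* if, in every elementary cube, the three ways of computing $v_{123}$ from $v,v_1,v_2,v_3$ agree identically.

All functions are complex analytic and all statements are local: we take an arbitrary finite box of the lattice and work near a generic solution. Dependence on $t$ is not displayed, and *constant* means depending on $t$ only.

**Theorem.** *Let system (2) be 3D-consistent. Then either a point transformation $v\mapsto\psi(n,t,v)$ makes it linear, or $m=1$ and a point transformation together with a permutation of the axes brings it to one of the systems*
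$$
\frac{\dot v_i}{v_i}-\frac{\dot v_j}{v_j}=(c^iv_i-c^jv_j)\Bigl(\frac1v-\frac{v_{ij}}{v_iv_j}\Bigr),\tag{E1}
$$
$$
\dot v_i-\dot v_j=(v_i-v_j)(v+v_{ij}-v_i-v_j),\tag{E2}
$$
$$
\dot v_iv_j-v_i\dot v_j=vv_{ij},\qquad ij=12,\,23,\,31,\tag{E3}
$$
$$
\frac{\dot v_i}{h^i(v,v_i)\,h^j(v_i,v_{ij})}=\frac{\dot v_j}{h^j(v,v_j)\,h^i(v_j,v_{ij})}.\tag{E4}
$$
*Here $c^1=c^1(n_1)\in\{0,1\}$ and $c^2=c^3=1$. The functions $h^i(x,y)$ are chosen, depending on $n_i$, from*
$$
h^1\in\{y-x,\ x,\ 1\},\qquad h^2\in\{y-x,\ y\},\qquad h^3=y-x,
$$
*and the choices $h^1=1$ and $h^2=y$ do not both occur. Conversely, all these systems are 3D-consistent, and none is linearizable by a point transformation.*

The proof occupies Sections 3–5. Eight of the listed systems do not depend on $n$. The map (1) is (E1) with $c^1=1$. Linear systems exist for every $m$: linearize (E2) at a solution $v=\sum k_in_i$ with distinct numbers $k_i$, and replace $D$ by $D^m$.

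Consistency around a cube was proposed as an integrability criterion in [2, 3]. We claim no novelty for the listed equations. Systems (E1) with $c^1=1$ and (E2) are in [1], equation (E3) is the differential Fay identity (see [4]), and (E4) is the semidiscrete Schwarzian KP equation [5] with its degenerations. The new statement is that there are no others.

Two earlier classifications are closest to ours. Adler, Bobenko and Suris [6] classified consistent, purely discrete equations of octahedron type. Continuous limits of their equations give examples with $m=1$, but do not show that a list is complete. Our use of a three-term form of the octahedron relation follows the idea of their tripodal forms. Ferapontov, Novikov and Roustemoglou [7] classified, by hydrodynamic reductions, semidiscrete conservative and quasilinear equations whose coefficients depend only on first differences and first derivatives. The theorem above needs no such ansatz and covers all orders.

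## 3. The octahedron relation

In a cube write
$$
p=v,\qquad a_k=v_k,\qquad b_k=v_{ij},\qquad q=v_{123},\qquad y_k=a_k^{(m)},
$$
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The *lower* faces are $(p,a_i,a_j,b_k)$ and the *upper* faces are $(a_k,b_i,b_j,q)$. Triples are treated as vectors, and $\mathbf 1=(1,1,1)$. The notation $X\parallel Y$ means that $X$ is a multiple of $Y$. A lower star denotes the linearization operator.

The jets of $p,a$ are coordinates on the set of solutions in the cube. Since (2) can be solved for $v$, they are expressed through the jets of $q,b$. So the linearization of $(p,a)\mapsto(q,b)$ is a square matrix of differential operators with a left inverse. It is invertible, because differential operators embed in a skew field.

Hence the jets of $q,b$ form a second system of coordinates, the *mirror* coordinates, and the reflection $n\mapsto-n$ preserves our hypotheses. Every statement therefore has a mirror version, with $p\leftrightarrow q$ and $a\leftrightarrow b$. Mirror objects carry a tilde.

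**Lemma 1.** *(a) The variables $p,[a]_{m-1},b$ satisfy exactly one relation, and it has the form $G([a]_{m-1},b)=0$.*

*(b) For fixed $[a]_{m-1}$ and $b$, the point $y$ sweeps out a plane*
$$
\nu\cdot y=H,\qquad \nu_1\nu_2\nu_3\ne0,\tag{3}
$$
*and $\nabla_bG\parallel\tilde\nu$, $\nabla_a\tilde G\parallel\nu$.*

*(c) If a function $\Phi([a]_s,b)$ has order less than $m+s$ in $b$ when written in the mirror coordinates, then $\partial\Phi/\partial a^{(s)}\parallel\nu$.*

*Proof.* The matrix $J=\partial b/\partial y$ has zeros exactly on its diagonal, so any two of its rows or columns are independent. Let $q=F_k(a_k,[b_i],[b_j])$ be the upper equations. Then
$$
\partial q/\partial a^{(2m)}=(\partial F_k/\partial b^{(m)})\,J
$$
for each $k$, and the row $\partial F_k/\partial b^{(m)}$ vanishes exactly in position $k$. Hence $J$ has rank 2, its left null vector $\tilde\nu$ has no zero entries, and $q$ has order exactly $2m$ in $a$. Let $\nu$ be the left null vector of $\tilde J=\partial a/\partial b^{(m)}$.

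Since $J$ has rank 2, there is a unique relation $G=b_3-g(p,[a]_{m-1},b_1,b_2)=0$, and $\nabla_bG\parallel\tilde\nu$. In the mirror coordinates $p$ is its only argument of order $2m$, so $g_p=0$.

Varying $b^{(m+s)}$ moves $a^{(s)}$ in the directions of $\nu^\perp$ and fixes the lower derivatives of $a$. This gives (c). For $s=m$ the motion is affine, so the surface swept out by $y$ is a plane. ∎

Thus the directions of $\nu$ and $\tilde\nu$ are functions of $[a]_{m-1},b$, and also functions of $a,[b]_{m-1}$. As the $b_k$ are independent, $G$ has some order $r\ge0$ in $a$. By (c), $\partial G/\partial a^{(r)}$ is a nonzero multiple of $\nu$.

Two elementary remarks will be used repeatedly.

*Separation.* If three functions $\Phi_k(p,b_k,[a_i]_{m-1},[a_j]_{m-1})$ coincide on solutions, they depend only on $p$. Indeed, the equality $\Phi_i=\Phi_j$ does not contain $b_k$, so it is an identity.

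*Potentials.* If functions $\Phi_k([a_i],[a_j])$ have zero sum, then $\Phi_k=\kappa_i[a_i]-\kappa_j[a_j]$. A *level* $n_1+n_2+n_3=L$ is a triangular lattice. Its edges are the diagonals $a_ia_j$ of faces, which we call the faces of that level, and its triangles are the triples $a$ and $b$ of cubes. If the sums vanish on all triangles, one function $\kappa$ per vertex serves the whole level, since the level is simply connected.

**Lemma 2.** *The equations of a level have the form*
$$
\phi_i-\phi_j=R_k(p,b_k,[a_i]_{m-1},[a_j]_{m-1}),\tag{4}
$$
*where either $\phi_k=\gamma_ky_k$ at all its vertices, or $\phi_k=\log(y_k-\omega_k)$ at all its vertices. Here $\gamma_k,\omega_k$ depend on $[a_k]_{m-1}$.*

*Proof.* The curves $p=\mathrm{const}$ in the plane (3) are tangent to the right null vector $\xi$ of $J$. The ratio $\xi_i/\xi_j$ is determined by the $k$-th face, so we may take $\xi_k=\xi_k(p,[a_k]_m)$. This face is an upper face of a neighbouring cube, so also $\xi_i/\xi_j=\eta_{ki}/\eta_{kj}$ with $\eta_{ki}=\eta_{ki}(b_k,[a_i]_m)$. On the plane (3), the equality $\nu\cdot\xi=0$ reads
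$$
\nu_1\frac{\eta_{21}(y_1)}{\eta_{23}(y_3)}+\nu_2\frac{\eta_{12}(y_2)}{\eta_{13}(y_3)}+\nu_3=0.
$$
Apply $\nu_1^{-1}\partial_{y_1}-\nu_2^{-1}\partial_{y_2}$ once and twice. Either $\eta_{21}'=0$, or $\eta_{21}''/(\nu_1\eta_{21}')=-\eta_{12}''/(\nu_2\eta_{12}')$ and both sides are independent of $y$. So each $\eta'$ is an affine function of $\eta$. By the mirror statement, $\partial\xi_k/\partial y_k=\epsilon_k\xi_k+c_k$, with $\epsilon_k,c_k$ independent of $y$. We take both to be zero if $\xi_k$ does not depend on $y_k$.

Along a trajectory $dy/d\sigma=\xi$ we have
$$
d\xi_k/d\sigma=\xi_k(\epsilon_k\xi_k+c_k),\qquad \nu\cdot\xi(\sigma)=0,
$$
with $\nu$ fixed. The functions $\xi_k(\sigma)$ are meromorphic in $\mathbb C$. If $\epsilon_1\ne0$, then $\xi_1(\sigma)$ has a pole that moves with the initial value of $y_1$. This is impossible, since $\xi_2(\sigma),\xi_3(\sigma)$ do not depend on that value. Hence $\xi_k=\xi_k(0)e^{c_k\sigma}$, and then $c_1=c_2=c_3$.

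So, with the lower derivatives fixed, the third face defines a line in the $(y_1,y_2)$-plane for each $p,b_3$. For fixed $p$ these lines pass through a point $O(p)$, possibly at infinity. By symmetry, for fixed $b_3$ they pass through a point $O'(b_3)$.

If $O'$ is finite, the lines $p=\mathrm{const}$ in (3) meet in a finite point. Its first coordinate is a function of $b_3,[a_1]_{m-1}$ and also of $b_2,[a_1]_{m-1}$, hence a function $\omega_1([a_1]_{m-1})$. The same holds for the other coordinates, and we get the logarithmic form. The case of finite $O$ is symmetric. If both points are at infinity, the slope depends on neither $p$ nor $b_3$, and we get the other form.

The form is the same on the three sides of any triangle, hence on the level. The functions $\omega$ agree on adjacent triangles, and $\log\gamma$ is a potential for the logarithms of the slopes. ∎

**Lemma 3.** *The equations of a level have one of three types:*

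- *type 0:* $\ \gamma_iy_i-\gamma_jy_j=\lambda C_k+\mu_k\Delta_k+K_k$;
- *type 1:* $\ \gamma_iy_i-\gamma_jy_j=\lambda\mu_kK_k+\kappa_i-\kappa_j$;
- *type 2:* $\ \dfrac{y_i-\omega_i}{y_j-\omega_j}=\dfrac{\lambda-\alpha_i}{\lambda-\alpha_j}\,w_k$, *where* $w_k=K_k\dfrac{\mu_k-\beta_{ki}}{\mu_k-\beta_{kj}}$.

*Here $\lambda(p)$ and $\mu_k(b_k)$ are nonconstant, $C_k=\alpha_i-\alpha_j\ne0$ and $\Delta_k=\beta_{ki}-\beta_{kj}\ne0$. The functions $\alpha_i,\beta_{ki},\kappa_i$ depend on $[a_i]_{m-1}$, and $K_k$ depends on $[a_i]_{m-1},[a_j]_{m-1}$. The functions $\lambda,\mu,\kappa$ are attached to vertices, and $\alpha_i,\beta_{ki}$ to the edges $pa_i$, $a_ib_k$.*

*Proof.* For every $p$ we have $\sum R_k=0$ on $G=0$. Also, $\nu$ is orthogonal to $\xi=(1/\partial_{y_k}\phi_k)$ and to the variation of $y$ caused by a change of $p$. Hence
$$
(\partial_{b_k}R_k)\parallel\tilde\nu,\qquad(\partial_pR_k)\parallel(\nu_k\xi_k).\tag{5}
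$$
By separation, $\partial_p\log\partial_{b_k}R_k$ depends only on $p$. By symmetry, $\partial_{b_k}\log\partial_pR_k$ depends only on $b_k$.

If $\partial_p\partial_{b_k}R_k\ne0$, these two facts give $R_k=\lambda(p)\mu_k(b_k)K_k+K_k^0$. The terms $K_k^0$ have zero sum on every triangle. By (5) the ratios of the $\xi_k$ do not depend on $p$. This excludes the logarithmic form, in which $\xi_1/\xi_2=e^{R_3}$. We get type 1.

Otherwise $R_k=\ell_i(p,[a_i])-\ell_j(p,[a_j])+R_k|_{p=p_0}$. If $\phi_k=\gamma_ky_k$, the ratios of the $\partial_pR_k$ do not depend on $p$, by (5). Separation gives $\partial_pR_k=\lambda'(p)C_k$ with $\sum C_k=0$. Together with the mirror statement, this is type 0.

In the logarithmic case, $\nu\cdot\xi=0$ is a linear relation between the three functions $e^{\ell_k}$ of $p$, valid for all $[a]$. No two of them are proportional, so all lie in one two-dimensional space, independent of $[a]$. Let $\lambda$ be the ratio of two elements of a generic basis of this space. With the mirror statement we get type 2. ∎

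For the three types, (5) gives respectively
$$
\nu\parallel(\gamma_kC_k),\qquad \nu\parallel(\gamma_k\mu_kK_k),\qquad \nu\parallel(C_k/x_k).\tag{6}
$$
In type 1 the relation $G=0$ is $\sum\mu_kK_k=0$. In type 2 it is $w_1w_2w_3=1$, and we have put $w_k=x_i/x_j$. So the number of the type is the rank of the map $b\mapsto(\nu_1:\nu_2:\nu_3)$ on the surface $G=0$, with $[a]_{m-1}$ fixed.

**Lemma 4.** *All levels have the same type. If $m\ge2$, it is type 0.*

*Proof.* The rank just mentioned is the rank of the form $\partial^2G/\partial a^{(r)}\partial b$ on $\nu^\perp\times\tilde\nu^\perp$. For $m=1$ this description is symmetric in $a$ and $b$, so adjacent levels have the same type.

If $r\ge1$, apply Lemma 1(c) to the components of $\nabla_bG$, where $G=b_3-g$. They are functions of $a,[b]_{m-1}$, so the form vanishes.

Let $r=0$, $m\ge2$, and take $\nu=\nabla_aG$. Varying $b^{(2m-1)}$ fixes $[a]_{m-2}$ and $[b]_m$, and moves $a^{(m-1)}$ through $\nu^\perp$. Subtracting the variations of $D^mG=0$ and of (3), we obtain
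$$
mD\nu+\partial H/\partial a^{(m-1)}\parallel\nu.\tag{7}
$$
Now vary $a^{(m+1)}$. This moves $\dot b$ through $\tilde\nu^\perp$ and fixes $[a]_m,b$. By (7), the direction of $\nu$ does not depend on $b$. ∎

## 4. Reduction of the order

In this section the system has type 0. In a given cube, use the functions $\lambda$ as coordinates at the vertices $a_k$ and the functions $\mu$ at the vertices $b_k$. With $\theta_k=1/\gamma_k$, the equations become
$$
\frac{y_i}{\theta_i}-\frac{y_j}{\theta_j}=\lambda(p)C_k+b_k\Delta_k+K_k,\qquad
\frac{\tilde y_i}{\tilde\theta_i}-\frac{\tilde y_j}{\tilde\theta_j}=\mu(q)\tilde C_k+a_k\tilde\Delta_k+\tilde K_k,\tag{8}
$$
and (5) reads
$$
\tilde\Delta\parallel\nu\parallel(C_k/\theta_k),\qquad \Delta\parallel\tilde\nu\parallel(\tilde C_k/\tilde\theta_k).\tag{9}
$$

**Lemma 5.** *Either all coefficients $C,\Delta$ on the lattice are constant, or none is. In the second case, after rescaling $a_k,b_k$ and the equations by constants, every cube satisfies*
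$$
\Delta=B\,z\times c,\qquad\tilde\Delta=\tilde B\,\tilde z\times c,\qquad \nu\parallel\tilde\nu\parallel z\times c\parallel\tilde z\times c.\tag{10}
$$
*Here $B,\tilde B$ are nonzero constants, and $c_k\in\{0,1\}$ with at most one zero. Further, $z_k[a_k]=a_k^{(s)}+\dots$ and $\tilde z_k[b_k]=b_k^{(\tilde s)}+\dots$, where $s,\tilde s<m$ and the dots denote terms of lower order. The lower faces belong to one of two cases:*

- *the KP case: $\theta=c=\mathbf 1$ and $C_k=\mathrm{const}\cdot(z_i-z_j)$;*
- *the tangential case: $\theta=z$, $s=0$ and $C_k=\mathrm{const}\cdot(c_i/z_i-c_j/z_j)$.*

*The same alternative holds for the upper faces.*

*Proof.* Suppose that some $\Delta_k$ is nonconstant. Let $s$ be the highest order of the three $\Delta_k$, and put $e_{ki}=\partial\Delta_k/\partial a_i^{(s)}$, a function of $[a_i]$. Differentiating $\tilde\theta_1\tilde C_3\Delta_1=\tilde\theta_3\tilde C_1\Delta_3$ with respect to $b_2^{(m+s)}$ gives
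$$
-e_{13}\tilde\theta_1\tilde C_3/\tilde\Delta_3=e_{31}\tilde\theta_3\tilde C_1/\tilde\Delta_1 .
$$
The right side does not depend on $[b_1]$. If $e_{13}$ were nonconstant, the left side would have order at least $m$ in $b_1$. So $e_{13}$ is constant, and likewise all $e_{ki}$.

Let $\zeta$ be a constant combination of the vectors $(\theta_k)$ and $(\theta_k\alpha_k)$, which span $\nu^\perp$. The ratios of the $\Delta_k$ are functions of $[b]_{m-1}$. By Lemma 1(c), the quantity $(e_{ki}\zeta_i+e_{kj}\zeta_j)/\Delta_k$ does not depend on $k$, so it is a constant $\chi(\zeta)$. The functional $\chi$ is nonzero. Otherwise each gradient $\partial\Delta_k/\partial a^{(s)}$ would be a multiple of $\nu$ with a zero entry, and so would vanish.

Choose a basis $c,z$ with $\chi(c)=0$ and $\chi(z)=1$. Then
$$
e_{ki}c_i+e_{kj}c_j=0,\qquad e_{ki}z_i+e_{kj}z_j=\Delta_k .
$$
At most one $c_k$ vanishes, since $z\times c$ is a nonzero multiple of $\nu$. As $c_k$ depends only on $[a_k]$, the first equations show that $c$ is constant. The second ones give $\Delta_k=d_k(z\times c)_k$ with constant $d_k$, and $z_k=a_k^{(s)}+\dots$. Either $\theta\parallel c$, or we may choose $z\parallel\theta$. This gives the two expressions for $C_k$ once $c$ is normalized.

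Thus all $C_k,\Delta_k$ are nonconstant. The direction of $\tilde\Delta\parallel z\times c$ is nonconstant too, so the mirror argument applies. The property then passes to the neighbouring cubes, and hence to all cubes.

Rescale $a_k$ to make $c_k\in\{0,1\}$, and rescale $b_k$ to make the $d_k$ equal. The constant vector $\tilde c$ is then orthogonal to $z\times c$, so we may take $\tilde c=c$. Now (9) shows that the $\tilde d_k$ are equal.

Finally, $C_k$ is a coefficient $\tilde\Delta$ of a neighbouring cube. If its order is positive, it is therefore affine in its highest derivatives. In the tangential case this forces $s=0$. ∎

**Lemma 6.** *If all $C,\Delta$ are constant, the system is linearizable by a point transformation.*

*Proof.* By (9), the $\theta_k$ and $\tilde\theta_k$ are constant. So at each vertex both $d\lambda$ and $d\mu$ are constant multiples of $\gamma\,dv$, and we use $\lambda$ as the coordinate everywhere. After rescaling, the equations of a cube are
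$$
b_k=p+\Phi_k([a_i],[a_j]),\qquad a_k=q+\tilde\Phi_k([b_i],[b_j]).
$$
The coefficients of the $m$-th derivatives are constant. The vectors $\nu,\tilde\nu$ are constant and orthogonal to $\mathbf 1$.

Adding $\epsilon(t)$ to $q$ adds $\epsilon\mathbf 1$ to $a$ and preserves $b$. The increment of $\Phi_k$ is therefore independent of $k$, hence of $a$. Being additive in $\epsilon$, it equals $T\epsilon$ for a linear differential operator $T$. Thus
$$
\Phi_k=Ta_j+\Psi_k[x_k],\qquad x_k=a_i-a_j .
$$
Modulo $\mathbf 1$, the equations define mutually inverse differential maps $a\leftrightarrow b$, with linearizations $M=\sum M_lD^l$ and $\tilde M$. By Lemma 1,
$$
M_m\zeta=(\nu\cdot\zeta)\tilde e,\qquad \tilde M_m\zeta=(\tilde\nu\cdot\zeta)e,
$$
where $e\perp\nu$ and $\tilde e\perp\tilde\nu$ are nonzero modulo $\mathbf 1$. Hence $e_i-e_j=\chi\nu_k$ and $\tilde e_i-\tilde e_j=\tilde\chi\tilde\nu_k$ with $\chi\tilde\chi\neq0$.

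Suppose that the equations are not affine. Let $s<m$ be the largest number for which one of the functions $\psi_k=\partial\Psi_k/\partial x_k^{(s)}$ or $\tilde\psi_k$ is nonconstant. Write $\equiv$ for equality up to constants. The coefficient of $D^{m+s}$ in $\tilde MM=1$ gives $\tilde M_mM_s+\tilde M_sM_m\equiv0$. That is, for each constant vector $\zeta$,
$$
e\sum_k\tilde\nu_k\psi_k(\zeta_i-\zeta_j)+\tilde\chi\,(\nu\cdot\zeta)\,(\tilde\nu_1\tilde\psi_1,\tilde\nu_2\tilde\psi_2,\tilde\nu_3\tilde\psi_3)\equiv0\pmod{\mathbf 1}.
$$

For $\zeta=e$ we get $\sum\nu_k\tilde\nu_k\psi_k[x_k]\equiv0$. The only relation between the $x_k$ is $\sum x_k=0$, so $\nu_k\tilde\nu_k\psi_k\equiv Lx_k$ with one linear differential operator $L$. Symmetrically, $\nu_k\tilde\nu_k\tilde\psi_k\equiv\tilde L\tilde x_k$. For $\zeta=(0,0,1)$, the difference of the first two components now gives
$$
\chi\sum\nu_kLa_k\equiv\tilde\chi\sum\nu_k\tilde Lb_k .
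$$
One of $L,\tilde L$ is nonzero, so both are. It follows that $\sum\nu_k\tilde L\Psi_k[x_k]$ is affine, and hence so is each $\tilde L\Psi_k$. Differentiating with respect to $x_k^{(s+\operatorname{ord}\tilde L)}$ shows that $\psi_k$ is constant. Thus $L=0$, a contradiction.

So all equations are affine, and subtracting one solution makes them linear. ∎

**Lemma 7.** *If $C,\Delta$ are nonconstant, then $s=\tilde s=0$ in Lemma 5, and $m=1$.*

*Proof.* Suppose that $s\ge1$, so that the lower faces are in the KP case. We first show that $z$ is affine.

By (8)–(10), a change of $q$ with $b$ fixed moves $a$ along $\tilde\theta$, and a change of $p$ with $a$ fixed moves $b$ along $\mathbf 1$. The ratio $U=\Delta_1/\Delta_2$ is a function of $[b]$, so $U_*(\epsilon\tilde\theta)=0$ for all $\epsilon(t)$. This implies $U_*(\epsilon\mathbf 1)=0$. That is immediate if $\tilde\theta=\mathbf 1$. If $\tilde\theta=b+\mathrm{const}$, subtract the identities for two choices of $p$ with the same $a$.

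So $\Delta_{k*}(\epsilon\mathbf 1)/\Delta_k$ is independent of $k$, hence of $a$. Its numerator has order less than $s$, so it is zero. Therefore $z_{1*}=z_{2*}=z_{3*}$, and $z_k=La_k+\mathrm{const}$ with a linear operator $L$ of order $s$.

Pass to the mirror coordinates and fix $q(t)$. By (10), $\sum z_k(\tilde z_i-\tilde z_j)=0$, and the $k$-th term depends only on $[b_i],[b_j]$. Hence
$$
z_3=\frac{Y_1[b_1]-Y_2[b_2]}{\delta},\qquad\delta=\tilde z_1-\tilde z_2,
$$
where $Y_1$ has order $N=m+s$. Take a function $\rho(t)\ne0$ annihilated by the adjoint operator $L^\dagger$. It is also annihilated by the adjoint of the linearization of $z_3$ with respect to $b_1$:
$$
Y_{1*}^\dagger\Bigl(\frac\rho\delta\Bigr)=\tilde z_{1*}^\dagger\Bigl(\frac{\rho(Y_1-Y_2)}{\delta^2}\Bigr).
$$
On the right, $1/\delta$ occurs in powers at most $\tilde s+2\le N$. Multiplying by $\delta^{N+1}$ gives
$$
N!\,\rho\,\frac{\partial Y_1}{\partial b_1^{(N)}}\,(D\tilde z_1-D\tilde z_2)^N=\delta\,S,
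$$
where $S$ is a finite sum of products of a function of $[b_1]$ and a function of $[b_2]$.

Fix a generic $t$, and let $\mathcal F_i$ be the field of meromorphic germs in $[b_i]$. The identity holds in $\mathcal F_1\otimes_{\mathbb C}\mathcal F_2$. So it holds in $\mathcal F_1\otimes_{\mathbb C(x)}\mathcal F_2$, where $x$ acts on $\mathcal F_i$ as $\tilde z_i$. In this ring $\delta=0$. But the left side is nonzero there, because the powers of $D\tilde z_i$ are linearly independent over $\mathbb C(\tilde z_i)$. This contradiction shows that $s=0$, and symmetrically $\tilde s=0$.

Shift the coordinates so that $z=a$ and $\tilde z=b$. Then we may take
$$
\nu=a\times c,\qquad G=b\cdot\nu,\qquad b=\sigma a+\tau c\ \text{ on }G=0 .
$$
Hence $\sum K_k=0$, and the lower equations are
$$
y_i/\theta_i-y_j/\theta_j=\lambda(p)C_k+Bb_k\nu_k+\kappa_i-\kappa_j .\tag{11}
$$
Put $u_k=\theta_k\kappa_k$. Computing $\nu\cdot y$ from (11), we find
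$$
H=\nu\cdot u+B\nu_1\nu_3(\theta_1b_3-\theta_3b_1)=\nu\cdot u+B\nu_1\nu_2\nu_3\{\sigma,-\tau\}.\tag{12}
$$
In the braces, the first entry refers to the KP case and the second to the tangential case.

If $m\ge2$, then (7) says that $mD\log\nu_k+\partial u_k/\partial a_k^{(m-1)}$ does not depend on $k$. Number the axes so that $c_3=1$. Then $D\log(\nu_1/\nu_2)$ depends on $\dot a_3$, while $u_1,u_2$ do not. Hence $m=1$. ∎

Lemmas 4–7 prove the theorem for $m\ge2$.

## 5. First order maps

### 5.1. Type 0: the tangential map and the KP equation

Put $\tilde\nu=b\times c=\sigma\nu$. The equality $DG=(\dot b-\sigma\dot a)\cdot\nu=0$ means $\tilde H=\sigma^2H$. By (12) and its mirror, this is
$$
\frac{\tilde\nu\cdot\tilde u}{\tilde\nu_2\tilde\nu_3}+\tilde B\{\nu_1,\tau\nu_1\}
=\frac{\nu\cdot u}{\nu_2\nu_3}+B\{\tilde\nu_1,-\tau\nu_1\}.\tag{13}
$$
Let $a$ and $b$ vary independently in a fixed plane containing $c$. Each term depends on $a$ alone or on $b$ alone, except for the nonzero bilinear form $\tau\nu_1=(a\times b)_1$. So both levels are in the KP case, or both are tangential and $\tilde B=-B$. Rescale so that $B=\tilde B=1$ or $-B=\tilde B=1$, respectively.

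Put $\hat u_k=u_k+a_k^2$ in the KP case, where $\sum\nu_ka_k^2=-\nu_1\nu_2\nu_3$, and put $\hat u=u$ in the tangential case. Then (13) says that $\nu\cdot\hat u/(\nu_2\nu_3)$ equals its mirror image. So it is invariant under $a\mapsto\sigma a+\tau c$, and the vectors $(c_k\hat u_k')$ and $(a_k\hat u_k'-\hat u_k)$ are orthogonal to $\nu$.

By separation, both vectors are constant combinations of $a$ and $c$. Thus $c_k\hat u_k''$ and $a_k\hat u_k''$ are constants independent of $k$, so they vanish, and
$$
\hat u_k=\varkappa_ka_k+\mathrm{const}\cdot c_k .
$$
The last term is absorbed into $\lambda(p)$ or cancels in (11). The constants $\varkappa_k$ with $c_k=1$ coincide. If $c_1=0$, then (13) also gives $\varkappa_1-\varkappa_2=\tilde\varkappa_1-\tilde\varkappa_2$.

*KP case.* After a shift of $\lambda$, the lower equations are
$$
\dot a_i-\dot a_j=(a_i-a_j)(\lambda(p)+b_k-a_i-a_j).
$$
Each face also has the mirror form, as an upper face of another cube. Compare the coefficients of the derivatives, the dependence on $p$, and the quadratic terms in the two forms. The two pairs of coordinates at $a_i,a_j$ then differ by a common shift.

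So the coordinates can be matched over each level. Every equation becomes (E2) with a constant added in the last bracket. This constant is the same on the sides of every triangle, so it depends only on the level. A shift of $v$ depending on the level and on $t$ removes it.

*Tangential case.* Put $v_k=1/a_k$ and $v_{ij}=b_k$. Up to additive constants, the lower faces have the form (E1) with $1/v$ replaced by a function of $p$. The upper faces have this form with $v_{ij}$ replaced by a function of $q$.

Compare the two forms of one face. The derivative terms show that the two coordinates at $a_i$, and at $a_j$, are related by $v\mapsto\mathrm{const}\cdot v^\chi$ with the same $\chi$. The dependence on $p$ gives $\chi=1$. So $v$ is defined at each vertex up to a constant factor, and the equations are
$$
\frac{\dot v_i}{v_i}-c^i\frac{v_i}{v}-c^j_i\frac{v_{ij}}{v_i}-g_i
=\frac{\dot v_j}{v_j}-c^j\frac{v_j}{v}-c^i_j\frac{v_{ij}}{v_j}-g_j,\qquad c^ic^j_i=c^jc^i_j .
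$$
The constants $g$ are attached to vertices and the constants $c^i$ to edges, and subscripts are shifts.

In each cube, parallel edges have vanishing coefficients simultaneously, and this happens in at most one direction. So the zero coefficients fill *walls*, a wall being the set of all edges of direction $i$ with a given $n_i$. Walls of different directions would meet in a cube, so all walls have one direction.

Between the walls, the relation $c^ic^j_i=c^jc^i_j$ allows us to rescale all $c^i$ to 1. The conditions on $\varkappa$ now say that, on each level, $g$ changes only across walls, with jumps independent of the level. So $g$ is a function of the level plus a function of the slab between walls. The first summand cancels, and rescaling the slabs removes the second. This gives (E1).

### 5.2. Type 1: the bilinear equation

Here $G=\sum w_k$ with $w_k=\mu_kK_k$. By (6), the vector $(G_{a_k}/\gamma_k)$ is a multiple $\chi w$ of $w$ on the plane $\sum w_k=0$. It depends linearly on $w$, so $\chi$ does not depend on $w$, and
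$$
\partial_{a_i}\log K_k=-\chi\gamma_i,\qquad \partial_{a_j}\log K_k=-\chi\gamma_j .
$$
By separation, $\chi$ is a nonzero constant, and it is common to the level. Use the coordinate $\exp(\chi\int\gamma\,dv)$ at every vertex. Then $K_k=\mathrm{const}/(a_ia_j)$.

Absorbing constants, the relation $G=0$ and its mirror become $\sum a_k\mu_k(b_k)=0$ and $\sum\lambda_k(a_k)b_k=0$. Their gradients in $b$ are proportional, so $\lambda_k$ is a constant multiple of $a_k$. Symmetrically, $\mu_k$ is a constant multiple of $b_k$. Thus
$$
\frac{\dot v_i}{v_i}-\frac{\dot v_j}{v_j}=c^{ij}\frac{vv_{ij}}{v_iv_j}+\kappa_i-\kappa_j,
$$
where $c^{ij}_k/c^{ij}$ does not depend on $k$. This is exactly the compatibility condition of the equations $s_{ij}=s_is_j/(c^{ij}s)$. So the substitution $v\mapsto sv$ makes all $c^{ij}$ equal to 1.

Now $G=\sum a_kb_k$, and $DG=0$ gives
$$
\sum a_kb_k\bigl(\kappa_k(a_k)+\tilde\kappa_k(b_k)\bigr)=0\quad\text{whenever}\quad\sum a_kb_k=0 .
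$$
Hence $\kappa_k+\tilde\kappa_k=d+d_k/(a_kb_k)$ with constants $d,d_k$, and the mixed derivative gives $d_k=0$. So all $\kappa$ are constant, and the mixed difference $\kappa+\kappa_{ij}-\kappa_i-\kappa_j$ depends only on the level.

Adding a function of the level to $\kappa$ does not change the equations, so we may assume that this difference is zero. The substitution $v\mapsto v\exp\int_{t_0}^t\kappa\,dt$ then gives (E3).

### 5.3. Type 2: the Schwarzian equation

Take a first integral of $\dot v=\omega$ as the coordinate at each vertex, so that $\omega=0$. Then $H=\tilde H=0$, and $DG=0$ shows that the hypersurface $G=0$ does not depend on $t$. By (6) it determines $\partial_{b_k}\log w_k$. So we may choose $\mu,\beta$ independent of $t$, and symmetrically $\lambda,\alpha$.

**The factors $K_k$.** Let $G=\log(w_1w_2w_3)$. By (6), $x_kG_{a_k}/C_k$ does not depend on $k$. Direct differentiation gives
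$$
x_1G_{a_1}=x_1\,\partial_{a_1}\log\frac{K_2K_3\Delta_3}{\Delta_2}-x_2\frac{\beta_{31}'K_3}{\Delta_3}-x_3\frac{\beta_{21}'}{K_2\Delta_2}
$$
and its cyclic permutations. Comparing the coefficients of $x_1$, we get
$$
\rho_1:=\frac1{C_1}\partial_{a_1}\log\frac{K_2K_3\Delta_3}{\Delta_2}
=-\frac{\beta_{32}'}{K_3\Delta_3C_2}=-\frac{\beta_{23}'K_2}{\Delta_2C_3},\tag{14}
$$
and similarly $\rho_2,\rho_3$. They do not all vanish, since $\nabla_aG\ne0$.

If $\rho_1\ne0$, then $K_2K_3\Delta_3/\Delta_2=\beta_{32}'C_3/(\beta_{23}'C_2)$. Hence $\rho_1=-\alpha_1'/(C_2C_3)$ and
$$
K_3=\frac{\beta_{32}'C_3}{\alpha_1'\Delta_3},\qquad K_2=\frac{\alpha_1'\Delta_2}{\beta_{23}'C_2}.\tag{15}
$$
So two of the $K_k$ are independent of $t$, and by $w_1w_2w_3=1$ so is the third. Also, $\beta_{32}'\ne0$ implies $\alpha_1'\ne0$, and the converse is the mirror statement. Call direction 1 of the face *regular* if both derivatives are nonzero, and *singular* if both vanish.

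We use two classical facts about $E=f'(x)g'(y)/(f(x)-g(y))^2\neq0$. It satisfies $\partial_x\partial_y\log E=-2E$. It determines $f,g$ up to a common Möbius transformation, since its integral over a rectangle is the logarithm of a cross-ratio.

If both directions of the third face are regular, the two expressions for $K_3$ given by (15) imply
$$
\alpha_1'\alpha_2'/C_3^2=\beta_{31}'\beta_{32}'/\Delta_3^2 .
$$
After a Möbius change of $\mu_3$ we then have $\beta_{31}=\alpha_1$, $\beta_{32}=\alpha_2$ and $K_3=\alpha_2'/\alpha_1'$. If direction 1 is singular, then $\Delta_3$ does not depend on $a_2$, and (14) gives $\partial_{a_1}\partial_{a_2}\log K_3=0$. The case of a singular direction 2 is the same. So $K_k$ is always a product of a function of $a_i$ and a function of $a_j$.

**Projective coordinates.** It follows that $G$ and $\tilde G$ are sums of functions attached to the six edges $a_ib_k$. On $G=0$ the ratio $\tilde G_{b_k}/G_{b_k}$ does not depend on $k$, so by separation $\tilde G=\mathrm{const}\cdot G$.

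On the edge $a_1b_3$, the mixed derivatives of $G$ and $\tilde G$ are
$$
\frac{\beta_{31}'\mu_3'}{(\beta_{31}-\mu_3)^2}\qquad\text{and}\qquad-\frac{\lambda_1'\alpha_{13}'}{(\lambda_1-\alpha_{13})^2},
$$
where $\lambda_1(a_1)$ and $\alpha_{13}(b_3)$ belong to the upper face with base $a_1$. Some direction is regular, so the equation for $E$ gives $\tilde G=-G$. An edge is therefore regular or singular in all four of its faces simultaneously. On a regular edge, the pairs $(\lambda,\alpha)$ and $(\beta,\mu)$ differ by one Möbius transformation. Singular edges fill walls, and some direction, say 3, has no walls.

Let direction 1 of a cube be regular. As functions of $a_1$, and up to a factor, the two sides of $e^G=e^{-\tilde G}$ are
$$
\frac{N_3}{N_2}\qquad\text{and}\qquad\frac{\lambda_1-\alpha_{13}}{\lambda_1-\alpha_{12}},\qquad\text{where }N_k=\frac{C_k(\mu_k-\beta_{k1})}{\Delta_k}.\tag{16}
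$$
If direction 2 is regular, then $N_3=\mu_3-\alpha_1$ in the normalization above. If it is singular, $N_3$ is proportional to $\alpha_1-\alpha_2$. The same applies to $N_2$. Thus $\lambda_1$ is a Möbius function of $\alpha_1$, and hence of the function $\mu$ at $a_1$.

Every vertex has a regular incoming edge, so it carries one projective line, with coordinate $\lambda$ or $\mu$. A regular edge identifies the lines at its ends by $\lambda=\alpha$, or equivalently by $\beta=\mu$. These identifications commute around regular faces, because there $\beta_{ki}=\alpha_i$. So each *block* cut out by the walls has a common projective coordinate $v$.

On a singular edge, the constant $\alpha$ marks a point on the line at the initial vertex, and $\beta$ marks a point at the terminal vertex. Comparing the zeros in (16), and in its mirror, shows that the identifications preserve these points. So a block receives one point $I_k$ from a wall through which edges of direction $k$ leave it, and one point $F_k$ from a wall through which they enter it.

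**Normal forms.** By (15), a face with regular direction 1 has, in block coordinates, the equation
$$
\frac{\dot a_1(p-\alpha_2)}{(p-a_1)(a_1-\alpha_2)}=\frac{\dot a_2(b_3-\beta_{31})}{(b_3-a_2)(\beta_{31}-a_2)} .
$$
If its other direction is regular, then $(\alpha_2,\beta_{31})=(a_2,a_1)$, and this is (E4) with $h=y-x$. For $(\alpha_2,\beta_{31})=(0,\infty)$, $(\infty,\infty)$, $(\infty,0)$, it is (E4) with $h=x$, $1$, $y$, respectively, in the singular direction. If all walls have direction 1, choose the block coordinates so that $F_1=\infty$ and $I_1\in\{0,\infty\}$. This gives (E4).

Suppose that there are walls of directions 1 and 2, and take a cube where they meet. Use $\rho_1=0$ and formula (15) for direction 3. They show that $K_3$, as a function of $a_1$, is proportional to $\Delta_2^2/\beta_{21}'$. So the form $da_1/K_3$ has a double pole at $F_1$ and no other zeros or poles. The mirror argument puts this pole at $I_2$.

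Hence $F_1=I_2$, and likewise $F_2=I_1$, in any block where these points are defined. Moreover $I_1\ne I_2$ and $F_1\ne F_2$, since $C_3\Delta_3\ne0$. Choose $F_1=I_2=\infty$ and $F_2=I_1=0$. The faces with two singular directions become
$$
\dot v_1/(vv_{12})=\epsilon\,\dot v_2/v_2^2 .
$$
By $\tilde G=-G$, the number $\epsilon$ does not depend on $n_3$. Rescaling the blocks multiplies it by the mixed ratio of the four adjacent scale factors and preserves the other equations. So we can make all $\epsilon$ equal to 1, which gives (E4).

### 5.4. Consistency of the list

Suppose that the lower and the upper equations imply the same relation $G(a,b)=0$. For $(a,b)$ on it, the upper equations define a line in $\dot b$-space for each $q$, and these lines sweep out a plane. It suffices to check that $DG=0$ and the lower equations put $\dot b$ in this plane. Then one value of $q$ satisfies all three upper equations.

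For (E1) and (E2), this condition is (13), which holds with $\hat u=0$.

For (E3) we have $G=a\cdot b$. The lower equations give $b\cdot\dot a=0$, and the upper plane is $a\cdot\dot b=0$.

For (E4) with all $h^i=y-x$, both triples of equations give
$$
G=\sum_k\log\frac{b_k-a_i}{b_k-a_j}=\sum_k\log\frac{(b_k-a_i)(a_j-p)}{(b_k-a_j)(a_i-p)}=0 .
$$
The $k$-th lower equation says that $\dot a\cdot\nabla_a$ annihilates the $k$-th term of the second sum. So $\nabla_aG\cdot\dot a=0$, and symmetrically the upper plane is $\nabla_bG\cdot\dot b=0$.

Scalings of $v$ depending on $n$ turn $h^i$ into $\epsilon_iy-x$, and shifts turn it into $y-x+\epsilon_i$. Constant factors in $h^i$ cancel in (E4). So each remaining cube in (E4) is a limit of consistent rational systems. The limit still satisfies (2), and is therefore consistent.

Finally, point transformations preserve the type and the constancy of $C$. Linear systems have type 0 with constant $C$, and none of the listed systems does. The theorem is proved. ∎

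## 6. Further generalizations

The paper [1] ends by asking for reductions of its higher order, multicomponent maps. By the theorem, a consistent scalar reduction of the form (2) is either linearizable or one of the first order systems (E1)–(E4).

The proof depends on the mirror symmetry, that is, on the absence of derivatives of $v$ in (2). It also uses the equality of the orders in $v_i$ and $v_j$. Maps without these properties, and multicomponent maps, are not covered. We have not listed the linear systems.
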